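\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{case}{Case}

\newcommand{\cf}{\mathsf{cf}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Weakly reflecting graph properties in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Jo\'o showed that L.~Soukup's framework for reducing problems about
uncountable graphs to the countable case extends to ``weakly reflecting''
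properties. For graphs larger than $\aleph_2$ his theorem depends on an
assumption about the approachability ideal. We give a short proof, in ZFC,
that every graph in a weakly reflecting class can be partitioned into
countable members of the class. Jo\'o's theorem follows at once, without the
set-theoretic assumption. This answers his question.
\end{abstract}
\maketitle

\section{Introduction}

Chains of elementary submodels cut an uncountable graph into smaller pieces
that often inherit its properties. L.~Soukup \cite{soukup} turned this into a
general principle. He calls a class $\Phi$ of graphs \emph{well-reflecting} if
$G\cap M$ and $G\setminus M$ belong to $\Phi$ for every sufficiently
elementary submodel $M$ with $|M|\subseteq M$ and every $G\in\Phi\cap M$.
(Graphs are identified with their edge sets.) Let $\Psi\subseteq\Phi$ contain
the countable members of $\Phi$ and be closed under disjoint unions. If both
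classes are well-reflecting, then they are equal \cite[Theorem 5.6]{soukup}.
One application is the cycle decomposition theorem of Nash-Williams \cite{nw}.

Motivated by arguments such as the proof of the infinite Menger theorem
\cite{ab}, A.~Jo\'o \cite{joo} considered classes $\Phi$ that are only
\emph{weakly reflecting}. Here $G\cap M\in\Phi$ is required just for countable
$M$, and $G\setminus M\in\Phi$ just for club many terms of each chain of
submodels (Definition~\ref{def:weak}). Keeping the other hypotheses, he proved
that $\Psi$ contains all members of $\Phi$ of size at most $\aleph_2$. He
obtained $\Phi=\Psi$ provided that, for each uncountable regular $\kappa$, the
approachability ideal $I[\kappa^+]$ contains a stationary set of ordinals of
cofinality $\kappa$ \cite[Theorem 3.3]{joo}. He asked whether ZFC suffices
\cite[Question 4.1]{joo}.

We give a short proof of this theorem which also answers the question
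affirmatively (Theorem~\ref{thm:main} and Corollary~\ref{cor:joo}). From
\cite{joo} we retain the overall plan: induct on the size of the submodels,
use limits of cofinality $\omega$, and look for a suitable submodel in the
club supplied by weak reflection. The induction hypothesis, however, is now a
statement about a single graph. It says that a small set of edges can be
covered by few disjoint countable members of $\Phi$ whose removal preserves
$\Phi$. Thus the recursive construction of decomposable submodels, which takes
up much of \cite{joo}, is not needed. Neither is the well-reflection of
$\Psi$, nor a separate argument for $\aleph_2$.

Two further ideas are borrowed, and both are proved in full below. The
singular step is a version of Shelah's singular compactness argument
\cite{shelah} (see also \cite{hodges,eklof}), which Jo\'o uses as well. For
partitions it can be run without a continuous chain or a matrix of submodels.
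The regular step needs only submodels that are internally club in the sense of
Foreman and Todorcevic \cite{ft}. We find them in ZFC by an intersection
argument taken from a recent note of J.~Zhang on polarized partition relations
\cite[Theorem 3 and Claim 4]{zhang}, whose main idea he attributes to ChatGPT.

Section~\ref{sec:notation} fixes the terminology and recalls a few standard
facts. Section~\ref{sec:main} states and proves the theorem.

\section{Notation and basic facts}\label{sec:notation}

\subsection{Set theory}
We work in ZFC. By a graph we mean a set of unordered pairs, called edges.
Finite sets count as countable, $0$ is not a limit ordinal, and $f[A]$ is the
image of $A$ under $f$. A \emph{club} is a closed unbounded set. A
$\subseteq$-increasing sequence is \emph{continuous} if each term with a limit
index is the union of the earlier ones.

\begin{fact}\label{fact:agree}
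Let $\lambda$ be an uncountable regular cardinal. If
$\langle A_\xi:\xi<\lambda\rangle$ and $\langle B_\xi:\xi<\lambda\rangle$ are
increasing continuous sequences of sets of size less than $\lambda$ with the
same union, then $A_\xi=B_\xi$ for club many $\xi$.
\end{fact}
\begin{proof}
Choose $g:\lambda\to\lambda$ with $A_\zeta\subseteq B_{g(\zeta)}$ and
$B_\zeta\subseteq A_{g(\zeta)}$, and take the limit ordinals closed under $g$.
\end{proof}

\subsection{Elementary submodels of the universe}
Let $\Sigma$ be a finite set of formulas closed under subformulas. A set $M$
is \emph{$\Sigma$-elementary} if the formulas in $\Sigma$ are absolute between
$(M,\in)$ and the universe. As usual (see \cite{soukup}), we take $\Sigma$
large enough for the finitely many formulas to which elementarity is applied
below. In particular every such $M$ includes $\omega$. A \emph{model} is a
$\Sigma$-elementary set $M$ with $|M|\subseteq M$.\footnote{If the class
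$\Phi$ under consideration is defined from parameters, use throughout only
models that contain them.}

For an uncountable regular cardinal $\kappa$, a \emph{$\kappa$-chain} is an
increasing continuous sequence $\langle M_\alpha:\alpha<\kappa\rangle$ of
models of size less than $\kappa$ such that $M_\beta\in M_\alpha$ whenever
$\beta<\alpha$. The terms indexed by a club form a $\kappa$-chain with the
same union.

\begin{fact}\label{fact:subset}
If $M$ is a model, $A\in M$ and $|A|\le|M|$, then $A\subseteq M$.
\end{fact}
\begin{proof}
Some bijection $|A|\to A$ belongs to $M$, and its domain is a subset of $M$.
\end{proof}

\begin{fact}\label{fact:chain}
If $\kappa$ is an uncountable regular cardinal and $|A|<\kappa$, then there is
a $\kappa$-chain with $A\subseteq M_0$ whose union is a model of size $\kappa$.
\end{fact}
\begin{proof}
By the reflection and L\"owenheim--Skolem theorems, every set $B$ is a subset
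of a model of size $|B|+\aleph_0$. Choose $M_0\supseteq A$ and
$M_{\alpha+1}\supseteq M_\alpha\cup\{M_\alpha,\alpha\}$ in this way. At a
limit $\delta\le\kappa$, the union $M_\delta$ is $\Sigma$-elementary by the
Tarski--Vaught test. Its size is the larger of $|\delta|$ and
$\sup_{\alpha<\delta}|M_\alpha|$, and both are subsets of $M_\delta$.
\end{proof}

\begin{fact}\label{fact:thin}
Let $M$ be a model of uncountable regular size $\lambda$ and let
$f:\lambda\to M$ be a bijection. If $f[\xi]\in M$ for all $\xi$ in a club
$D\subseteq\lambda$, then $M$ is the union of a $\lambda$-chain.
\end{fact}
\begin{proof}
Choose $g:\lambda\to\lambda$ such that $f[g(\zeta)]$ includes a Skolem hull of
$f[\zeta]\cup\{\zeta\}$ in $(M,\in)$ and, if $\zeta\in D$, has $f[\zeta]$ as
an element. The limit ordinals $\xi\in D$ closed under $g$ form a club. For
these we have $f[\xi]\prec M$ and $|f[\xi]|\le\xi\subseteq f[\xi]$, so
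$f[\xi]$ is a model. Moreover $f[\zeta]\in f[\xi]$ for all $\zeta\in D\cap\xi$.
\end{proof}

\section{The main result}\label{sec:main}

\subsection{Preparations}

\begin{definition}[{\cite[Definition 3.2]{joo}}]\label{def:weak}
A class $\Phi$ of graphs is \emph{weakly reflecting} if the following hold
once $\Sigma$ is large enough.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} If $M$ is a countable model and $G\in\Phi\cap M$, then
$G\cap M\in\Phi$.
\item\label{W2} If $\kappa$ is uncountable and regular,
$\langle M_\alpha:\alpha<\kappa\rangle$ is a $\kappa$-chain and
$G\in\Phi\cap M_0$, then $G\setminus M_\alpha\in\Phi$ for club many
$\alpha<\kappa$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
If $\Phi$ is weakly reflecting, then every $G\in\Phi$ can be partitioned into
countable members of $\Phi$.
\end{theorem}

\begin{corollary}\label{cor:joo}
Let $\Phi$ be weakly reflecting. If $\Psi\subseteq\Phi$ contains all countable
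members of $\Phi$ and is closed under arbitrary unions of pairwise disjoint
graphs, then $\Phi=\Psi$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, each $G\in\Phi$ is a disjoint union of members of
$\Psi$.
\end{proof}

The corollary contains both assertions of \cite[Theorem 3.3]{joo}.

Fix a weakly reflecting class $\Phi$. A \emph{tile} is a countable member of
$\Phi$, and a graph is \emph{tileable} if it can be partitioned into tiles. A
\emph{packing} in $G$ is a set $\cP$ of pairwise disjoint tiles that are
subsets of $G$. It \emph{covers} $X$ if $X\subseteq\bigcup\cP$, and it is
\emph{safe} if $G\setminus\bigcup\cP\in\Phi$. Theorem~\ref{thm:main} is the
case $X=G$ of the next statement, which we prove by induction on $\lambda$.

\begin{proposition}\label{prop:cover}
Let $\lambda$ be an infinite cardinal. If $G\in\Phi$ and $X\subseteq G$ with
$|X|\le\lambda$, then $X$ is covered by a safe packing in $G$ of size at most
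$\lambda$.
\end{proposition}

\subsection{Tiling the edges in a model}\label{sub:tiling}
In this subsection $\lambda$ is uncountable, and we assume
Proposition~\ref{prop:cover} for all infinite cardinals below $\lambda$.

\begin{observation}\label{obs:extend}
If $\cP$ is a safe packing in $G$ and $X\subseteq G$ with $|X|<\lambda$, then
$X$ is covered by a safe packing $\cQ\supseteq\cP$ in $G$ with
$|\cQ|\le|\cP|+|X|+\aleph_0$.
\end{observation}
\begin{proof}
Apply the assumption to $G\setminus\bigcup\cP$ and $X\setminus\bigcup\cP$, and
add the resulting tiles to $\cP$.
\end{proof}

Call a model $M$ an \emph{$\omega$-union} if $M=\bigcup_{n<\omega}A_n$ for
some sets $A_n\in M$. In a $\kappa$-chain, every term whose index has
cofinality $\omega$ is an $\omega$-union.

\begin{lemma}\label{lem:small}
If $M$ is an $\omega$-union with $|M|<\lambda$ and $G\in\Phi\cap M$, then
$G\cap M$ is tileable.
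\end{lemma}
\begin{proof}
Write $M=\bigcup_{n<\omega}A_n$ with $A_n\in M$. By
Observation~\ref{obs:extend} and elementarity, we can successively choose safe
packings $\varnothing=\cP_0\subseteq\cP_1\subseteq\cdots$ in $G$ such that
$\cP_n\in M$, $|\cP_n|\le|M|$ and $\cP_{n+1}$ covers $G\cap A_n$.
Fact~\ref{fact:subset} gives $\bigcup\cP_n\subseteq M$ for each $n$. Hence
$\bigcup_{n<\omega}\cP_n$ is a partition of $G\cap M$ into tiles.
\end{proof}

For singular $\lambda$ we run $\cf(\lambda)$ copies of this construction side
by side.

\begin{lemma}\label{lem:singular}
Suppose that $\lambda$ is singular. If $M$ is an $\omega$-union with
$|M|=\lambda\in M$ and $G\in\Phi\cap M$, then $G\cap M$ is tileable.
\end{lemma}
\begin{proof}
Write $M=\bigcup_{n<\omega}A_n$ with $A_n\in M$, and let $\theta:=\cf(\lambda)$.
By recursion on $n$ we choose sequences $\langle\cP^i_n:i<\theta\rangle\in M$
of safe packings in $G$, each of size less than $\lambda$, such that
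$\cP^i_0=\varnothing$, $\cP^i_n\subseteq\cP^i_{n+1}$ and
\begin{enumerate}[label=(\roman*)]
\item\label{s1} every edge of $G\cap A_n$ lies in $\bigcup\cP^i_{n+1}$ for some
$i<\theta$;
\item\label{s2} for all $i,j<\theta$, the packing $\cP^i_{n+1}$ covers every
tile of $\cP^j_n$ that meets $\bigcup\cP^i_n$.
\end{enumerate}
To pass from $n$ to $n+1$, split $G\cap A_n$ into sets $X^i$ $(i<\theta)$ of
size less than $\lambda$. An edge lies in at most one tile of each $\cP^j_n$.
Thus, for fixed $i$, the union $Y^i$ of the tiles to be covered in \ref{s2}
has size at most $|\cP^i_n|+\theta<\lambda$. Observation~\ref{obs:extend}
extends $\cP^i_n$ to cover $X^i\cup Y^i$. So a sequence as required exists.
The requirements have parameters in $M$, and therefore one exists in $M$.

Let $\cP^i$ be the packing $\bigcup_{n<\omega}\cP^i_n$ and let
$H^i:=\bigcup\cP^i$. Since $\theta\subseteq M$, each $\cP^i_n$ belongs to $M$,
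so $H^i\subseteq M$ by Fact~\ref{fact:subset}. With \ref{s1} this gives
$G\cap M=\bigcup_{i<\theta}H^i$. By \ref{s2}, a tile of $\cP^j$ that meets
$H^i$ is a subset of $H^i$. Consequently $H^j\setminus\bigcup_{i<j}H^i$ is a
union of tiles of $\cP^j$. These differences partition $G\cap M$, which is
therefore tileable.
\end{proof}

\begin{lemma}\label{lem:regular}
Suppose that $\lambda$ is regular. If $M$ is the union of a $\lambda$-chain
and $G\in\Phi\cap M$, then $G\cap M$ is tileable.
\end{lemma}
\begin{proof}
Let $\langle K_\xi:\xi<\lambda\rangle$ be the chain. Passing to a final
segment and then to a club given by \ref{W2}, we may assume that $G\in K_0$
and $G\setminus K_\xi\in\Phi$ for all $\xi$. By continuity, $G\cap M$ is
partitioned by the graphs
\[
G\cap K_\omega\qquad\text{and}\qquad(G\setminus K_\xi)\cap K_{\xi+\omega}
\quad(\xi<\lambda\text{ a limit ordinal}).
\]
All of them are tileable by Lemma~\ref{lem:small}, because $K_\omega$ and
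$K_{\xi+\omega}$ are $\omega$-unions of size less than $\lambda$ that contain
$G$ and $G\setminus K_\xi$, respectively, as elements.
\end{proof}

\subsection{Finding the union of a shorter chain in a club}
The next lemma replaces approachability. Its proof is the argument given for
$\lambda=\aleph_1$ in \cite[proof of Theorem 3, Claim 4]{zhang}, with a club
added to the parameters.

\begin{lemma}\label{lem:club}
Let $\lambda$ be an uncountable regular cardinal and let
$\vec M=\langle M_\alpha:\alpha<\lambda^+\rangle$ be a $\lambda^+$-chain of
models of size $\lambda$. Then every club $C\subseteq\lambda^+$ has an element
$\delta$ such that $M_\delta$ is the union of a $\lambda$-chain.
\end{lemma}
\begin{proof}
Let $W:=\bigcup_{\alpha<\lambda^+}M_\alpha$. By Fact~\ref{fact:chain} there is
a $\lambda$-chain $\langle N_\xi:\xi<\lambda\rangle$ with
$\vec M,C,W\in N_0$ whose union $N$ is a model of size $\lambda$. Put
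$\delta:=\sup(N\cap\lambda^+)<\lambda^+$. By elementarity $\delta$ is a limit
point of $C$, so $\delta\in C$. Furthermore,
\[
M_\delta=N\cap W.
\]
Indeed, for $\alpha\in N\cap\lambda^+$ we have $M_\alpha\in N$ and hence
$M_\alpha\subseteq N$ by Fact~\ref{fact:subset}. Conversely, if $x\in N\cap W$,
then the least $\alpha$ with $x\in M_\alpha$ belongs to $N$.

As $M_\delta\in M_{\delta+1}$, there is a bijection $f:\lambda\to M_\delta$ in
$M_{\delta+1}$. By Fact~\ref{fact:agree}, club many $\xi<\lambda$ satisfy
\[
f[\xi]=N_\xi\cap W.
\]
The left side is an element of $W$, since $f,\xi\in M_{\delta+1}$. The right
side is an element of $N$, since $N_\xi,W\in N$. Thus
$f[\xi]\in N\cap W=M_\delta$ for these $\xi$, and Fact~\ref{fact:thin} applies.
\end{proof}

\subsection{The existence of safe packings}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Assume the proposition for all infinite cardinals below $\lambda$, and let $G$
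and $X$ be given. By Fact~\ref{fact:chain}, take a $\lambda^+$-chain
$\langle M_\alpha:\alpha<\lambda^+\rangle$ with
$X\cup\lambda\cup\{G,\lambda\}\subseteq M_0$. All its terms have size
$\lambda$. By \ref{W2} there is a club $C\subseteq\lambda^+$ with
$G\setminus M_\delta\in\Phi$ for all $\delta\in C$. It suffices to find
$\delta\in C$ for which $G\cap M_\delta$ is tileable: its tiles then form a
safe packing of size at most $\lambda$ that covers $X$.

\begin{case}
If $\lambda=\aleph_0$, take any $\delta\in C$. By \ref{W1}, $G\cap M_\delta$
is itself a tile.
\end{case}

\begin{case}
If $\lambda$ is singular, take $\delta\in C$ of cofinality $\omega$ and apply
Lemma~\ref{lem:singular}.
\end{case}

\begin{case}
If $\lambda$ is uncountable and regular, take $\delta\in C$ from
Lemma~\ref{lem:club} and apply Lemma~\ref{lem:regular}.
\end{case}

This proves the proposition, and with it Theorem~\ref{thm:main}.
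\end{proof}

\end{document}
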